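\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd,hyperref}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Hm}{\mathcal H^m}
\newcommand{\Mass}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Quantitative $\Z_k$-smooth approximation of mod $k$ integral cycles}
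\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the approximation of mod $k$ integral cycles by embedded $\Z_k$-manifolds, due to Caldini and Skorobogatova, can be carried out with curvature bounds that do not depend on the cycle. Given $\eta,r\in(0,1]$, every $m$-cycle $T$ mod $k$ in a closed oriented Riemannian manifold is within flat distance $r\,\Mass(T)$ of a $\Z_k$-submanifold of area at most $(1+\eta)\Mass(T)$, whose geometry is bounded at scale $\eta^{m+4}r$ away from a fixed subcomplex. This subcomplex depends only on the homology class, and it is empty for classes with a $\Z_k$-smooth representative. The codimension and the modulus are arbitrary. The linear dependence on $r$ is optimal, and in general a power of $\eta$ is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

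\subsection{Motivation and main theorem}

A $\Z_k$-manifold, in the sense of Morgan and Sullivan \cite{MS}, is an oriented manifold except along a codimension one stratum, the \emph{Bockstein}, where $k$ labelled sheets meet. These spaces are the smooth models for cycles with coefficients in $\Z_k=\Z/k\Z$.

Let $T$ be an $m$-dimensional integral cycle mod $k$ in a closed oriented Riemannian manifold $\M$ of dimension $m+n$. For $n\ge\min\{5,m+1\}$, Caldini and Skorobogatova \cite[Theorem 1.1]{CS} approximate $T$, in flat norm and with almost no increase of mass, by an embedded $\Z_k$-manifold in the complement of the $(m-5)$-skeleton of some triangulation. The skeleton is not needed if the class of $T$ has an embedded $\Z_k$-manifold representative.

Their theorem is qualitative. The triangulation depends on $T$ and on the accuracy, and no bound is given for the curvature of the approximating object or for the distance between its sheets. This leaves two questions.

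\begin{question}
Can the geometry of the approximating $\Z_k$-manifold be bounded in terms of the accuracy alone, and at what rate?
\end{question}

\begin{question}
Can the singular set be fixed in advance, and be as small as the homology class permits?
\end{question}

Bounded geometry will have the following meaning.

\begin{definition}\label{d:regular}
Let $Z\subset\M$ be closed, let $\theta\in(0,1]$, and put
\[
\varrho(x)=\min\{\theta,\dist(x,Z)\},
\]
so that $\varrho\equiv\theta$ if $Z=\emptyset$. A $\Z_k$-submanifold $\Sigma$ of $\M\setminus Z$ is \emph{$\Lambda$-regular at scale $\theta$} if every $x\in\Sigma$ has a neighborhood containing $B_{\varrho(x)/\Lambda}(x)$, and a chart mapping it onto the product of unit balls $B^{m-1}\times B^{n+1}$, such that:
\begin{enumerate}
\item[(i)] when lengths in $\M$ are measured in units of $\varrho(x)$, the first and second derivatives of the chart and of its inverse are bounded by $\Lambda$;
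\item[(ii)] in the chart, $\Sigma$ is either a linear $m$-plane or the union of $k$ sheets $\{(y,\lambda w_a(y,\lambda)):0\le\lambda<1\}$, where $|w_a|=1$, $\|w_a\|_{C^2}\le\Lambda$, and $|w_a-w_b|\ge1/\Lambda$ for $a\ne b$.
\end{enumerate}
\end{definition}

Thus the sheets and the Bockstein have curvature $O(1/\varrho)$, the sheets meet at definite angles, and no other part of $\Sigma$ comes closer than a fixed multiple of $\varrho$. Up to a change of $\Lambda$, the property is preserved when $\theta$ is multiplied by a fixed constant and when $Z$ is enlarged.

Fix a smooth triangulation $\K$ of $\M$. A subcomplex $Z\subset\K^{m-2}$, possibly empty, is \emph{admissible} for $\tau\in H_m(\M,\Z_k)$ if the restriction of the Poincar\'e dual of $\tau$ to $\M\setminus Z$ is dual to a properly embedded $\Z_k$-submanifold.

\begin{thm}\label{t:main}
Let $m,n\ge1$ and $k\ge2$, and let $\M$ be a closed oriented Riemannian manifold of dimension $m+n$ with a smooth triangulation $\K$. There is $\Lambda=\Lambda(\M,\K,k)$ with the following property. Let $Z$ be admissible for $\tau\in H_m(\M,\Z_k)$, let $T$ be an integral cycle mod $k$ in $\tau$, and let $\eta,r\in(0,1]$. Then there is a $\Z_k$-submanifold $\Sigma$ of $\M\setminus Z$ such that:
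\begin{enumerate}
\item $\Hm(\Sigma)\le(1+\eta)\,\Mass(T)$;
\item $\cur\Sigma-T=\partial S$ for an integral current $S$ mod $k$ with $\Mass(S)\le r\,\Mass(T)$;
\item $\Sigma$ is $\Lambda$-regular at scale $\eta^{m+4}\,r$.
\end{enumerate}
\end{thm}

Admissibility is necessary for (2), so the hypothesis on $Z$ cannot be weakened. If $\tau$ has an embedded $\Z_k$-manifold representative, one takes $Z=\emptyset$. For general classes the following topological complement supplies a choice of $Z$.

\begin{pro}\label{p:adm}
Let $p$ be the least odd prime factor of $k$, with $p=\infty$ if there is none, and let $\gamma=\min\{n+1,2p-1\}$. Then $\K^{m-\gamma}$ is admissible for every $\tau$.
\end{pro}

\begin{remark}
If $n\ge\min\{5,m+1\}$, then $\K^{m-\gamma}\subset\K^{m-5}$. Hence Theorem \ref{t:main} contains all three parts of \cite[Theorem 1.1]{CS}. The main new content is (3), with a constant independent of $T$, $\eta$ and $r$.
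\end{remark}

\begin{remark}
For fixed $\eta$, the theorem is a version of the Federer--Fleming deformation theorem with mass constant $1+\eta$ and with an embedded $\Z_k$-manifold as output. Its linear dependence on $r$ is optimal in every homology class, and in general the scale must decay like a power of $\eta$; see Section \ref{s:sharp}. We do not claim that the exponent $m+4$ is optimal. In particular, we could not decide whether the theorem holds at scale $\eta r$.
\end{remark}

\subsection{Corollaries of the main result}

The choice $\eta=r=\varepsilon$ gives an effective form of \cite[Theorem 1.1(3)]{CS}.

\begin{cor}[Polynomial curvature bound]\label{c:poly}
Suppose that $\tau$ has an embedded $\Z_k$-manifold representative. For every $T\in\tau$ and $\varepsilon\in(0,1]$ there is a $\Z_k$-submanifold of $\M$ in $\tau$, of area at most $(1+\varepsilon)\Mass(T)$ and within flat distance $\varepsilon\,\Mass(T)$ of $T$, whose sheets and Bockstein have second fundamental forms bounded by $C(\M,k)\,\varepsilon^{-m-5}$.
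\end{cor}

The choice $r=1$ gives a rate for the absence of Lavrentiev gaps established in \cite{CS}.

\begin{cor}[Rate in the Plateau problem]
Let $Z$ be admissible for $\tau$, and let $\Mass_\tau$ be the least mass of a cycle in $\tau$. For every $\theta\in(0,1]$, the class $\tau$ contains a $\Z_k$-submanifold of $\M\setminus Z$ which is $\Lambda$-regular at scale $\theta$ and has area at most $(1+\theta^{1/(m+4)})\,\Mass_\tau$.
\end{cor}

\subsection{Overview of the proof}

As in \cite{ABCD,CS}, we obtain $\Sigma$ as a transverse preimage, after gluing a map adapted to $T$ to a map adapted to $\tau$ by a homotopy defined off a low-dimensional set. The strong polyhedral approximation and the squeezing lemma used there give no uniform bounds. We replace them by three ingredients.

\smallskip\noindent\emph{1.3.1 Flatness at a definite scale.}
We replace $T$ by a minimizer of mass plus $r^{-1}$ times the filling distance from $T$. Serre's determinant inequality, applied to the projections of its stress tensor onto $(m+1)$-planes, shows that its total tilt at scale $s$ decays like a power of $s/r$. It is therefore close to a union of well separated flat tiles of a definite size.

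\smallskip\noindent\emph{1.3.2 Confining the topology.}
The gluing homotopy exists off the $(m-1)$-skeleton of a fine grid, but that skeleton is far too large to be ignored. We instead join the tiles to a coarse cycle through all dyadic scales, and remove only the $(m-1)$-faces that are met along the way. Their sizes form a geometric series.

\smallskip\noindent\emph{1.3.3 Finite homotopy groups.}
We arrange that the gluing takes place in a Moore space. For $n\ge2$ its homotopy groups are finite, and this turns a continuous map into a map with the correct Lipschitz bound. For $n=1$ the homotopy is explicit.

\medskip\noindent\textbf{Previous literature.}
Smooth approximation with control of the area was proved for integral cycles by Almgren, Browder, Caldini and De Lellis \cite{ABCD}, for unoriented cycles by Caldini \cite{Cal}, and for cycles mod $k$ in \cite{CS}. All three build on Thom \cite{Thom}. We know of no earlier version with uniform curvature bounds.

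The use of finite homotopy groups to bound Lipschitz constants goes back to Ferry and Weinberger \cite{FW}. Chambers, Dotterrer, Manin and Weinberger \cite{CDMW} combined it with transversality to build null-cobordisms of bounded geometry. Our transversality lemma follows the colouring scheme of Donaldson \cite{Don}. Deforming a cycle mod $k$ through all dyadic scales is a device used by Young \cite{You}, and Lemma \ref{l:white} is a variant of White's deformation theorem \cite{Whi}. The classifying space is of the type introduced by Rim\'anyi and Sz\H ucs \cite{RS}.

Pointwise decay of the tilt of varifolds has been studied at length, see \cite{Men}; here we need an integrated estimate with a uniform constant. Projections of the stress tensor onto $m$-planes are used in recent work on Michael--Simon inequalities \cite{DP,FT}.

Section \ref{s:prelim} contains the topological preliminaries and the proof of Proposition \ref{p:adm}. Section \ref{s:gmt} constructs the tiles. Theorem \ref{t:main} is proved in Section \ref{s:proof}, and the lower bounds in Section \ref{s:sharp}.

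\section{Notation and preliminary results}\label{s:prelim}

\subsection{Chains mod $k$ and grids}

Put $d=m+n$ and embed $\M$ isometrically in $\R^N$. A \emph{chain} is an integral current mod $k$ \cite[4.2.26]{Fed}, and homology and cohomology have coefficients in $\Z_k$. We write $\Fill(A)=\inf\{\Mass(S):\partial S=A\}$, and $U_\rho(A)$ for the closed $\rho$-neighborhood of a set $A$. The constants $C,c>0$ depend only on $\M,\K,k$. Since there are finitely many pairs $(\tau,Z)$, they may also depend on objects chosen once for each pair.

In barycentric coordinates, a simplex of $\K$ is the union of the sets $\{x_v=\max_wx_w\}$. Each of these is a unit cube in the coordinates $x_w/x_v$, $w\ne v$. This defines a cubical decomposition $\G_1$ of $\M$. For dyadic $s\le1$, let $\G_s$ be its subdivision into cubes of side $s$.

We use the deformation theorem \cite[4.2.9 and 4.2.26]{Fed} in the usual form for complexes, obtained by radial projection from well chosen points of the faces (cf.\ \cite[Section 2]{You}). Every chain $A$ can be written as $A=A'+H+\partial S$, where $A'$ is cellular in $\G_s$ and
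\begin{equation}\label{e:FF}
\begin{gathered}
\Mass(A')\le C\Mass(A)+Cs\,\Mass(\partial A),\\
\Mass(H)\le Cs\,\Mass(\partial A),\qquad \Mass(S)\le Cs\,\Mass(A).
\end{gathered}
\end{equation}
The chains $A',S$ are supported in $U_{Cs}(\spt A)$, and $H$ is supported in $U_{Cs}(\spt\partial A)$. If $\partial A$ is cellular, then $H=0$.

\begin{lem}\label{l:fill}
If an $m$-cycle $A$ bounds in a union of $J$ cubes of $\G_s$, then $\Fill(A)\le Cs\,\Mass(A)+CJs^{m+1}$.
\end{lem}

\begin{proof}
Apply \eqref{e:FF} to a filling in that union. The cellular part has at most $CJ$ cells, each of multiplicity at most $k/2$.
\end{proof}

\subsection{$\Z_k$-submanifolds and their classifying space}

Consider an oriented manifold whose boundary is identified with $k$ labelled copies of one oriented manifold. A \emph{$\Z_k$-submanifold} of an oriented manifold $W$ is the image of a smooth immersion of such a manifold which agrees on the $k$ copies and induces a proper embedding of the quotient. We call it \emph{straight} if near each point of the Bockstein it has the form $\{(y,\lambda w_a(y)):\lambda\ge0,\ 1\le a\le k\}$ in suitable coordinates, with distinct unit vectors $w_a(y)$.

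Let $\Xi$ be the space of oriented $(n+1)$-planes in $\R^\infty$ equipped with an ordered $k$-tuple of distinct unit vectors, and let $\zeta\to\Xi$ be the tautological bundle. The $k$ vectors form a cooriented submanifold of codimension $n$ in the sphere bundle $S(\zeta)$. Use its Pontryagin--Thom map to attach the disc bundle to $MSO(n)$:
\[
X=MSO(n)\cup_{S(\zeta)}D(\zeta).
\]
The attaching map has degree $k$ on each fibre. Hence the mod $k$ Thom class extends uniquely to a class $u\in H^n(X)$. The inclusion $S^n\to X$ of the bottom cell is $n$-connected, and it extends to the Moore space
\[
P=S^n\cup_k e^{n+1}.
\]
We regard $P$ as a finite polyhedron with base point $*\in S^n$.

\begin{lem}\label{l:thom}
A class in $H^n(W)$ is dual to a $\Z_k$-submanifold if and only if it equals $\psi^*u$ for a map $\psi:W\to X$. In that case the submanifold can be taken straight.
\end{lem}

\begin{proof}
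Given a $\Z_k$-submanifold, take a thin closed tubular neighborhood of its Bockstein. The sheets cross its boundary transversally in $k$ disjoint sections, so the neighborhood has a bundle map to $D(\zeta)$. Extend this map by the Pontryagin--Thom map of the rest of the submanifold.

Conversely, make $\psi$ transverse to the zero section $\Xi$. Since $X\setminus\Xi$ deformation retracts onto $MSO(n)$, we may assume that $\psi$ is a bundle map from a tubular neighborhood of $\psi^{-1}(\Xi)$ to $D(\zeta)$, and that it sends the complement into $MSO(n)$. On the complement, make $\psi$ transverse to $BSO(n)$ relative to the boundary. The preimage ends in $k$ sections, which we join radially to $\psi^{-1}(\Xi)$.

In both directions the two cohomology classes agree off the Bockstein. Since the Bockstein has codimension $n+1$, they agree on $W$.
\end{proof}

The next proof refines the stable range argument of \cite{CS}.

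\begin{proof}[Proof of Proposition \ref{p:adm}]
The manifold $\M\setminus\K^{m-\gamma}$ is homotopy equivalent to a finite complex $L$ of dimension at most $\min\{2n,n+2p-2\}$. By Lemma \ref{l:thom}, it suffices to show that every $x\in H^n(L)$ is induced from $u$. For $n=1$ this holds because $P$ is the $2$-skeleton of $K(\Z_k,1)$. Let $n\ge2$.

Write $MSO/k$ for the cofibre of multiplication by $k$ on the spectrum $MSO$. It is the wedge of its primary parts. The localization $MSO_{(2)}$ has a summand $H\Z_{(2)}$ carrying $\pi_0$ \cite{Wall}. For an odd prime $q$, the localization $MSO_{(q)}$ has a summand $BP$ carrying $\pi_0$, and $\pi_iBP=0$ for $0<i<2q-2$ \cite{BP}. The obstructions to lifting $x$ to the corresponding summands of $MSO/k$ lie in degrees at least $n+2p-1$. So $x$ lifts to $X_\infty=\Omega^\infty\Sigma^n(MSO/k)$.

Now restrict the construction of $X$ to the bundle $\xi\oplus\mathbb C$ over $BSO(n-1)$, where $\xi$ is the universal bundle and the $k$ vectors are the roots of unity. We obtain a space
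\[
X'=MSO(n)\cup_{MSO(n-1)\wedge S^1}\big(MSO(n-1)\wedge(S^1\cup_ke^2)\big)
\]
with a map to $X$. Stably, $X'$ is the cofibre of $k$ times the structure map $\Sigma MSO(n-1)\to MSO(n)$. The map $\Sigma^\infty MSO(j)\to\Sigma^jMSO$ is $2j$-connected. By the five lemma, $\Sigma^\infty X'\to\Sigma^n(MSO/k)$ is an isomorphism on $\pi_i$ for $i\le2n-1$.

The space $X'$ is $(n-1)$-connected, and $\pi_nX'$ is generated by the bottom cell $\alpha$. By the Freudenthal theorem and the EHP sequence \cite[Chapter XII]{Whd}, stabilization is bijective on $\pi_iX'$ for $i\le2n-2$, and it is surjective for $i=2n-1$ with kernel generated by the Whitehead square $[\alpha,\alpha]$. This square vanishes already in $MSO(n)$, because up to sign it is the attaching map of the top cell in the Thom space of $TS^n$.

So $X'\to X_\infty$ is an isomorphism on $\pi_i$ for $i\le2n-1$. The map from $X'$ to the $(2n-1)$-st Postnikov section of $X_\infty$ is therefore $2n$-connected. Since $\dim L\le2n$, the class $x$ lifts to $X'$, and hence to $X$.
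\end{proof}

From now on $Z$ is admissible for $\tau$. In the barycentric subdivision of $\K$, let $L$ be the subcomplex spanned by the vertices outside $Z$, and $L_0\subset L$ the subcomplex spanned by the vertices outside $\K^{m-1}$. Note that $\dim L_0=n$. We replace $X$ by a finite-dimensional target.

\begin{lem}\label{l:target}
There are an open subset $\Nc$ of some $\R^\nu$, a straight $\Z_k$-submanifold $Y\subset\Nc$ of codimension $n$ with dual class $u$, and Lipschitz maps
\[
\varphi:L\to\Nc,\qquad \iota:P\to\Nc,\qquad \bar g:L_0\to S^n\subset P,
\]
such that $\varphi|_{L_0}=\iota\circ\bar g$ and $\varphi^*u$ is the restriction of the dual of $\tau$. Moreover, $\iota|_{S^n}$ is smooth and meets $Y$ at a single point $o\ne*$ of $S^n$, transversally, positively and off the Bockstein.
\end{lem}

\begin{proof}
Lemma \ref{l:thom} gives a map $L\to X$. Its restriction to $L_0$ is homotopic to a piecewise linear map $\bar g$ into $S^n$. So the double mapping cylinder of $L\supset L_0\to P$ maps to $X$. Let $\Nc$ be an open regular neighborhood of this finite polyhedron in a large $\R^\nu$, and let $\psi:\Nc\to X$ be the induced map.

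Perturb the inclusion of $P$ to a Lipschitz map $\iota$ which embeds $S^n$ smoothly. Homotope the inclusion of $L$ to a Lipschitz map $\varphi$ extending $\iota\circ\bar g$. Near $\iota(S^n)$ we may take $\psi$ to be the tubular projection followed by the inclusion of the bottom cell. Apply the construction of Lemma \ref{l:thom} without changing $\psi$ there.
\end{proof}

\subsection{Lipschitz bounds and uniform transversality}

The first lemma is essentially contained in \cite{FW,CDMW}.

\begin{lem}\label{l:lip}
Let $n\ge2$, and let $G_0\subset G$ be subcomplexes of $\G_\theta$. Let $g:G\to P$ be continuous, and $C/\theta$-Lipschitz on each face of $G_0$. Then $g$ is homotopic relative to $G_0$ to a map which is $C'/\theta$-Lipschitz on each face of $G$, where $C'$ depends only on $C$, $d$ and $P$.
\end{lem}

\begin{proof}
We use induction on skeleta, homotopy extension and rescaling. It then suffices to show that a map $[0,1]^j\to P$ which is $C$-Lipschitz on the boundary is homotopic, relative to the boundary, to a $C'$-Lipschitz map.

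By Arzel\`a--Ascoli, the boundary map is uniformly close to one of finitely many Lipschitz maps. Join it to that map in a collar, by linear interpolation followed by a Lipschitz neighborhood retraction onto $P$. The space $P$ is simply connected with finite reduced integral homology, so its homotopy groups are finite. Each of the finitely many boundary maps thus has finitely many homotopy classes of extensions, and we fix a Lipschitz representative of each.
\end{proof}

Let $\mathcal B\subset\Nc\times\operatorname{Hom}(\R^d,\R^\nu)$ be the set of pairs $(y,A)$ such that $y\in Y$ and $A$ is not transverse to the stratum of $Y$ through $y$. It is relatively closed, because the limiting tangent planes of the sheets contain those of the Bockstein. Let $f$ be a map from $\M\setminus Z$ into a fixed compact subset of $\Nc$. We call $f$ \emph{uniformly transverse} on a set if it is smooth there and satisfies, in orthonormal frames,
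\[
|D^jf|\le C_j\varrho^{-j}\quad(j\ge1),\qquad \dist\big((f,\varrho Df),\mathcal B\big)\ge c .
\]

\begin{lem}\label{l:trans}
Let $A\supset U_\theta(Z)$ be closed. Suppose that $f$ is locally Lipschitz with $|Df|\le C/\varrho$, and uniformly transverse outside $A$. Then $f$ is homotopic, relative to the complement of $U_{3\theta}(A)$, to a map $\tilde f$ which is uniformly transverse everywhere, and $\tilde f^{-1}(Y)$ is $\Lambda$-regular at scale $\theta$. The new constants depend on the old ones, but not otherwise on $f$, $A$ or $\theta$.
\end{lem}

\begin{proof}
Mollify $f$ at scale $\delta\varrho$ on $U_{2\theta}(A)$, and interpolate with $f$ inside $U_{3\theta}(A)$. For a small fixed $\delta$, the result is uniformly close to $f$, satisfies the derivative bounds everywhere, and is still uniformly transverse outside $U_\theta(A)$.

Cover $U_\theta(A)\setminus Z$ by coordinate balls $B_{c\varrho(x_i)}(x_i)$ whose doubles split into a bounded number of disjoint families. On the rescaled balls our maps form a precompact family in $C^\infty$. By Sard's theorem, any map in the closure of such a family becomes transverse to both strata after adding a vector of length less than a prescribed $\delta_1$. The same vector works for all nearby maps. By compactness, we can thus achieve a distance from $\mathcal B$ which depends only on $\delta_1$ and on the family.

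Add these vectors, multiplied by cutoffs supported in the doubled balls, for all balls of the first family. Repeat for the other families. At each round, choose the size of the vectors so small that the distances from $\mathcal B$ already achieved are at worst halved. This yields $\tilde f$, and the homotopy is linear.

It remains to find the charts. Let $x\in\tilde f^{-1}(Y)$. Suppose first that $\tilde f(x)$ is within a small fixed distance of the Bockstein, and take coordinates $(y',z)$ in which $Y$ is straight. Then $z\circ\tilde f$ is a uniform submersion at scale $\varrho(x)$, so it can be completed to coordinates $(y,z)$ near $x$. The sheets are given by $z=\lambda w_a(y'\circ\tilde f(y,z))$, and the implicit function theorem puts them in the form required by Definition \ref{d:regular}. In the remaining case, $\tilde f^{-1}(Y)$ is the zero set of a uniform submersion to $\R^n$ in a ball of radius $c\varrho(x)$.
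\end{proof}

\section{Geometric measure theory propositions}\label{s:gmt}

From now on $\eta$ and $r$ are small dyadic numbers. For a small dyadic constant $c_0$, fixed below, we set
\begin{equation}\label{e:scales}
s=\eta^{m+1}r,\qquad \ell=\eta s,\qquad t=c_0\eta\ell,\qquad \theta=\eta t=c_0\eta^{m+4}r .
\end{equation}
Give each $d$-cube $Q$ of $\G_s$ its affine structure, and the constant metric which agrees with that of $\M$ at its centre. The two metrics differ on $Q$ by a factor $1+O(s)$. A \emph{tile} is an oriented $m$-cube of side $(1-\eta)\ell$ for the constant metric, lying in $Q$ at distance at least $\ell$ from $\partial Q$.

\begin{pro}\label{p:tiles}
Let $T$ be an $m$-cycle. There are tiles $D_i$ at mutual distance at least $t$, integers $1\le q_i\le k/2$, and a subdivision $\Cc$ of $\G_t$ into convex cells, at most $C$ in each cube, in which the tiles are subcomplexes. There is also a cellular cycle $B=\sum q_i\cur{D_i}+R$ in $\Cc$, such that:
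\begin{enumerate}
\item[(a)] $\sum q_i\Hm(D_i)\le(1+C\eta)\,\Mass(T)$;
\item[(b)] $R$ has at most $C\eta\,\Mass(T)\,t^{-m}$ cells;
\item[(c)] $\Fill(T-B)\le Cr\,\Mass(T)$.
\end{enumerate}
\end{pro}

\subsection{Almost minimizers and their tilt}

By the compactness theorem mod $k$, the functional $S\mapsto\Mass(T+\partial S)+r^{-1}\Mass(S)$ has a minimizer. Let $T'=T+\partial S$ be the corresponding cycle. Then
\begin{gather}
\Mass(T')\le\Mass(T),\qquad\Fill(T-T')\le r\,\Mass(T),\label{e:close}\\
\Mass(T')\le\Mass(T'+\partial S)+r^{-1}\Mass(S)\quad\text{for every chain }S.\label{e:min}
\end{gather}
Let $\mu=\|T'\|$, and let $\pi_x$ be the orthogonal projection of $\R^N$ onto the approximate tangent plane at $x$.

\begin{lem}\label{l:density}
For every smooth vector field $\xi$ on $\R^N$,
\begin{equation}\label{e:var}
\Big|\int\pi_x:D\xi\,d\mu\Big|\le\frac Cr\int|\xi|\,d\mu .
\end{equation}
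Moreover, $\mu(B_\rho(x))\ge c\rho^m$ for $x\in\spt\mu$ and $\rho\le r$, and $\mu(B_r(x))\le Cr^m$ for all $x$.
\end{lem}

\begin{proof}
For $\xi$ tangent to $\M$, apply \eqref{e:min} to the chain swept out by the flow of $\xi$. The normal part of $\xi$ contributes a term bounded by the second fundamental form of $\M$. This proves \eqref{e:var}. The lower bound then follows from the monotonicity formula \cite[\S17]{Sim}.

Put $v(\rho)=\mu(B_\rho(x))$. For almost every $\rho\in(r,2r)$, deform $T'\res B_\rho(x)$ onto $\G_\sigma$ with $\sigma\le r$. Multiplicities are bounded, so the cellular part has mass at most $C_1r^d\sigma^{-n}$. By \eqref{e:FF} and \eqref{e:min},
\[
v(\rho)\le C_1r^d\sigma^{-n}+C\sigma v'(\rho)+C\sigma r^{-1}v(\rho).
\]
Suppose that $v(r)r^{-m}$ is large, and take the least dyadic $\sigma$ for which the first term is at most $v(\rho)/4$. Then $\sigma/r$ is small, so the last term can be absorbed as well. We get $v'v^{-1-1/n}\ge cr^{-d/n}$. Integration over $(r,2r)$ gives $v(r)^{-1/n}\ge cr^{-m/n}$.
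\end{proof}

We shall use Serre's inequality \cite[Theorem 2.3]{Ser}: if $A$ is a smooth compactly supported field of positive semidefinite symmetric $(m+1)\times(m+1)$ matrices on $\R^{m+1}$, then
\begin{equation}\label{e:serre}
\int(\det A)^{1/m}\le C(m)\,\|\Div A\|_{L^1}^{(m+1)/m}.
\end{equation}

\begin{lem}[Integrated tilt decay]\label{l:tilt}
Let $\{Q\}$ be a family of disjoint Borel sets of positive $\mu$-measure and diameter at most $Cs$, such that each ball of radius $s$ meets at most $C$ of them. Then there are points $x_Q\in Q$ with
\[
\sum_Q\int_Q|\pi_x-\pi_{x_Q}|\,d\mu\le C\,(s/r)^{1/(m+1)}\,\Mass(T').
\]
\end{lem}

\begin{proof}
Rescale so that $r=1$. Put $A_Q=\int_Q\pi_x\,d\mu$. The matrix $A_Q/\mu(Q)$ has eigenvalues $1\ge\lambda_1\ge\dots\ge\lambda_N\ge0$ with sum $m$, so $\lambda_m\ge1/N$. If $\pi_Q$ is the projection onto the span of the first $m$ eigenvectors, then
\[
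e_Q:=\frac1{\mu(Q)}\int_Q|\pi_x-\pi_Q|^2d\mu=2\sum_{i>m}\lambda_i\le C\lambda_1\cdots\lambda_{m+1}.
\]
The last product is at most the sum of the principal minors of order $m+1$. Hence
\begin{equation}\label{e:minors}
\mu(Q)^{m+1}e_Q\le C\sum_{\mathbf p}\det(\mathbf pA_Q\mathbf p^{\top}),
\end{equation}
where $\mathbf p$ runs over the coordinate projections $\R^N\to\R^{m+1}$.

Fix a unit ball, and consider only the sets $Q$ which meet it. By the two density bounds there are at most $Cs^{-m}$ of them. Let $\chi\ge0$ be a cutoff equal to $1$ on these sets, with $|\chi|+|D\chi|\le C$, and supported in a concentric ball $B'$ of radius $C$. Let $\phi_s\ge0$ be a mollifier on $\R^{m+1}$ with $\phi_s\ge cs^{-m-1}$ on $B_{Cs}(0)$, and set
\[
A=\phi_s*\mathbf p_\sharp\big(\chi\,\mathbf p\pi_x\mathbf p^{\top}\mu\big).
\]
Testing \eqref{e:var} with $\chi\,\mathbf p^{\top}(\xi\circ\mathbf p)$, for vector fields $\xi$ on $\R^{m+1}$, gives $\|\Div A\|_{L^1}\le C\mu(B')$. On the other hand, for any points $y_Q\in\mathbf p(Q)$,
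\[
A\ge cs^{-m-1}\sum_Q\mathbf 1_{B_s(y_Q)}\,\mathbf pA_Q\mathbf p^{\top}.
\]
By Minkowski's determinant inequality, $\det^{1/(m+1)}$ is superadditive on positive semidefinite matrices of order $m+1$, and hence so is $\det^{1/m}$. Therefore \eqref{e:serre} and \eqref{e:minors} give
\[
\sum_Q\mu(Q)^{(m+1)/m}e_Q^{1/m}\le C\big(s\,\mu(B')\big)^{(m+1)/m}.
\]
Since $e_Q\le2m$, H\"older's inequality yields
\begin{align*}
\sum_Q\mu(Q)e_Q^{1/2}&\le C\sum_Q\mu(Q)e_Q^{1/(m+1)}\\
&\le C(s^{-m})^{1/(m+1)}s\,\mu(B')=Cs^{1/(m+1)}\mu(B').
\end{align*}
Sum over a cover by unit balls with bounded overlap, and choose $x_Q$ with $|\pi_{x_Q}-\pi_Q|\le e_Q^{1/2}$.
\end{proof}

\subsection{Approximation by tiles}

For an $m$-chain $A$ in $\R^d$ and a set $I$ of $m$ indices, put $\Mass_I(A)=\int|\langle\vec A,dx_I\rangle|\,d\|A\|$. Then $\Mass\le\sum_I\Mass_I\le C\Mass$. The point of the next lemma is the constant $1$ in its first inequality.

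\begin{lem}\label{l:white}
Let $A$ be an $m$-chain in $\R^d$. There is a random decomposition $A=A'+H+\partial S$, supported in $U_{C\ell}(\spt A)$, such that $A'$ is cellular in the grid with vertices $\ell\Z^d$ and
\[
\Ex\,\Mass_I(A')\le\Mass_I(A),\qquad\Ex\,\Mass(H)\le C\ell\,\Mass(\partial A),\qquad\Ex\,\Mass(S)\le C\ell\,\Mass(A).
\]
\end{lem}

\begin{proof}
Fix an index $i$ and choose $a\in(0,\ell)$ uniformly. Cut $A$ along the hyperplanes $x_i\in a+\ell\Z$. In each slab, project the piece of $A$ onto the hyperplane $x_i\in\ell\Z$ contained in the slab. Let $h_iA$ be the sum of the chains swept out, so that $\Mass(h_iA)\le\ell\,\Mass(A)$. With the appropriate orientation, the homotopy formula shows that
\[
\Pi_iA:=A-\partial h_iA-h_i\partial A
\]
is the sum of the projected pieces and of prisms of height $\ell$ over the slices of $A$.

If $i\notin I$, only the projected pieces contribute to $\Mass_I$, and the area formula gives $\Mass_I(\Pi_iA)\le\Mass_I(A)$. If $i\in I$, only the prisms contribute, and the coarea formula gives $\Ex\,\Mass_I(\Pi_iA)\le\Mass_I(A)$. The same bounds hold for $\partial A$, and $\Pi_i$ commutes with $\partial$.

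Apply $\Pi_1,\dots,\Pi_d$ in turn, with independent choices of $a$. After $i$ steps the chain is a sum of products of a grid face in $\R^i$ with a chain in $\R^{d-i}$. So $A'=\Pi_d\cdots\Pi_1A$ is cellular. Adding the $d$ homotopy formulas gives $H$ and $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tiles}]
Write $M=\Mass(T')$.

\emph{Step 1: moving off the walls.}
Let $C_0$ be a large constant and $W=U_{C_0\ell}(\G_s^{d-1})$. For $v\in B_s(0)\subset\R^N$, let $\Phi_v(x)$ be the point of $\M$ nearest to $x+v$. This is a diffeomorphism of $\M$ within $Cs$ of the identity in $C^2$. If $v$ is uniformly distributed, then $\Phi_v(x)$ has density at most $Cs^{-d}$ in a ball of radius $Cs$, so it lies in $W$ with probability at most $C\ell/s=C\eta$. Hence, for some $v$, the cycle $T''=(\Phi_v)_\sharp T'$ satisfies
\[
\|T''\|(W)\le C\eta M,\qquad\Mass(T'')\le(1+Cs)M,\qquad\Fill(T'-T'')\le CsM .
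\]

For each $d$-cube $Q$ of $\G_s$, let $T_Q$ be the restriction of $T''$ to $\{x\in Q:\dist(x,\partial Q)>\lambda_Q\}$. By slicing, we can choose $\lambda_Q\in(C_0\ell/2,C_0\ell)$ so that
\[
\Mass\Big(T''-\sum_QT_Q\Big)+\ell\sum_Q\Mass(\partial T_Q)\le C\eta M .
\]
Apply Lemma \ref{l:tilt} to those sets $\Phi_v^{-1}(\operatorname{int}Q)$ which have positive measure. In $Q$, choose affine coordinates, orthonormal for the constant metric, whose first $m$ axes span the image of the plane $\pi_{x_Q}$. Put $I_0=\{1,\dots,m\}$. Since $(s/r)^{1/(m+1)}=\eta$, and the differentials of the maps involved vary by $O(s)$ on each set,
\[
\sum_Q\sum_{I\ne I_0}\Mass_I(T_Q)\le C\eta M .
\]

\emph{Step 2: the tiles.}
Apply Lemma \ref{l:white} to each $T_Q$ in these coordinates. Shrink each resulting face parallel to the first $m$ axes by the factor $1-\eta$ about its centre. If $C_0$ is large, this produces tiles $D_i$, with multiplicities $1\le q_i\le k/2$ and mutual distances at least $\eta\ell/2$. Put all other $m$-chains into a remainder:
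\[
T'=\sum q_i\cur{D_i}+R_0+\partial S_0 .
\]
With $a=\sum q_i\Hm(D_i)$, we have $\Ex\,a\le(1+Cs)M$, $\Ex\,\Mass(R_0)\le C\eta M$ and $\Ex\,\Mass(S_0)\le CsM$. Choose an outcome for which
\[
a+2\,\Mass(R_0)+r^{-1}\Mass(S_0)\le(1+C\eta)M .
\]
This gives (a) and $\Mass(S_0)\le CrM$. By \eqref{e:min}, we also have $M\le a+\Mass(R_0)+r^{-1}\Mass(S_0)$. Subtracting, we obtain $\Mass(R_0)\le C\eta M$.

\emph{Step 3: the remainder.}
Fix $c_0$ so small that the tiles are at least $t$ apart, and that closed cubes of $\G_t$ which meet different tiles are disjoint. For each cube meeting a tile, cut the cube and its faces by the $2m+n$ hyperplanes which define that tile. This gives $\Cc$.

There are at most $CM\ell^{-m}$ tiles, and $\partial R_0=-\sum q_i\partial\cur{D_i}$ has mass at most $CM/\ell$. By \eqref{e:FF}, we can write $R_0=R_1+H+\partial S_1$, with $R_1$ cellular in $\G_t$ and
\[
\Mass(R_1)+\Mass(H)\le C\eta M,\qquad\Mass(S_1)\le CtM.
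\]
The chain $H$ lies in the union $O$ of the cubes within distance $Ct$ of $\bigcup\partial D_i$. The number of these cubes is at most $CM\ell^{-m}(\ell/t)^{m-1}\le C\eta Mt^{-m}$.

Since $\partial H=\partial R_0-\partial R_1$ is cellular in $\Cc$, there is a $\Cc$-cellular chain $H'$ in $O$ such that $H-H'$ bounds in $O$. Lemma \ref{l:fill} gives $\Fill(H-H')\le CtM$. Then $R=R_1+H'$ satisfies (b), and (c) follows from \eqref{e:close}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We first translate cellular chains into maps to the Moore space. Let $W$ be a subcomplex of $\Cc$ or of some $\G_\sigma$, and let $A$ be a cellular $m$-chain in $W$. The open $m$-cells of $W$ are contractible, properly embedded submanifolds of $\M\setminus W^{m-1}$. Choose disjoint closed tubular neighborhoods of them. A \emph{collapse map} of $A$ is a map $\M\setminus W^{m-1}\to P$ which equals $*$ outside these tubes, and which on each normal disc represents the coefficient of the cell in $\pi_n(P)=\Z_k$.

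The cells are contractible and the tubes can be shrunk by a homotopy. So the homotopy class of a collapse map depends only on $A$, and it is compatible with restriction when $W$ is enlarged or subdivided.

\begin{lem}\label{l:collapse}
If $S$ is a cellular $(m+1)$-chain in $W$, then the collapse maps of $A$ and $A+\partial S$ are homotopic on $\M\setminus W^{m-1}$.
\end{lem}

\begin{proof}
We may assume that $S$ is a single oriented cell. Remove from the open cell thin collars of its open $m$-faces, lying inside their tubes. What remains is a contractible manifold with boundary $S'$, which is closed in $\M\setminus W^{m-1}$ and disjoint from the $m$-cells. Shrink the collapse map of $A$ until it is constant near $S'$, and frame $S'$.

The Pontryagin--Thom map of the framed manifold $\partial S'$ can be supported in the tubes, and it is null-homotopic within a small neighborhood of $S'$. Inserting it does not change the homotopy class, and changes the degrees on the normal discs by $\partial S$.
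\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may replace $\eta$ and $r$ by fixed small multiples, at the cost of increasing $\Lambda$. So it suffices to treat small dyadic $\eta,r$, and to prove the theorem with $C\eta$ in (1), $Cr$ in (2), and the scale $\theta$ of \eqref{e:scales} in (3). Write $M=\Mass(T)$, and let $B=\sum q_i\cur{D_i}+R$ be given by Proposition \ref{p:tiles}.

\smallskip\noindent\emph{Step 1: the exceptional sets.}
For dyadic $\sigma\in[t,1]$, let $B_\sigma$ be a deformation of $B$ onto $\G_\sigma$. Then
\[
\Mass(B_\sigma)\le CM,\qquad\Fill(B-B_\sigma)\le C\sigma M.
\]
For $\sigma<1$, we deform a filling and get $B_\sigma-B_{2\sigma}=\partial S_\sigma$, where $S_\sigma$ is cellular in $\G_\sigma$ and has at most $CM\sigma^{-m}$ cells. The cycle $B-B_t$ bounds in $U_{Ct}(\spt B)$, so it bounds a $\Cc$-cellular chain $S_0$ with at most $CMt^{-m}$ cells.

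Let $E\subset\Cc^{m-1}$ be the union of the following sets:
\begin{itemize}
\item the $(m-1)$-skeleta in $\Cc$ of the tiles and of the supports of $R$, $B_t$, $S_0$;
\item for $t\le\sigma<1$, the $(m-1)$-skeleta in $\G_\sigma$ of the supports of $B_\sigma$, $B_{2\sigma}$, $S_\sigma$;
\item the skeleton $\G_1^{m-1}\supset\K^{m-1}$, if $B_1\ne0$.
\end{itemize}
Note that $B_1\ne0$ forces $M\ge c$. Put $F=E\cup\spt R$. The number of cubes of $\G_\theta$ which meet $F$ is at most
\begin{equation}\label{e:count}
C\sum_{\sigma\ge t}M\sigma^{-m}\Big(\frac\sigma\theta\Big)^{m-1}+C\eta Mt^{-m}\Big(\frac t\theta\Big)^m\le C\eta M\theta^{-m},
\end{equation}
because the sum is geometric and $\theta/t=\eta$. By Lemma \ref{l:collapse}, applied at each scale, the collapse maps of $B$ and $B_1$ are homotopic on $\M\setminus E$.

\smallskip\noindent\emph{Step 2: a map adapted to $B$.}
For each integer $q$, fix a smooth map $\beta_q:\R^n\to S^n$ of degree $q$, equal to $*$ outside a compact subset of the open unit ball, for which $o$ is a regular value with $|q|$ preimages. Near $D_i$, use affine coordinates $(x,y)\in D_i\times\R^n$, orthonormal for the constant metric. Over $D_i\setminus F$, set
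\[
g_B(x,y)=\beta_{q_i}\big(y/w(x)\big)\quad\text{for }|y|\le w(x):=\min\{\theta,c\dist(x,F)\}.
\]
For $c$ and $\eta$ small, these tubes are disjoint from each other and from $F$. Complete $g_B$ to a collapse map of $B$, using much thinner tubes around the cells of $R$.

Let $K$ be a large constant. Outside $U_{K\theta}(F)$, the map $g_B$ is locally either constant or equal to $\beta_{q_i}(y/\theta)$. So $\iota\circ g_B$ is uniformly transverse there, and the preimage of $Y$ is contained in $q_i$ translates of each $D_i$ by vectors of length at most $\theta$.

\smallskip\noindent\emph{Step 3: a map adapted to $\tau$.}
Suppose that $B_1\ne0$. Divide the vertices of the barycentric subdivision of $\K$ into three types: those in $Z$, those in $\K^{m-1}\setminus Z$, and the others. Let $a(x)$ and $b(x)$ be the sums of the barycentric coordinates of $x$ of the second and third types. Then $b$ is comparable to $\dist(\cdot,\K^{m-1})$, and $\min\{\theta,a+b\}$ is comparable to $\varrho$.

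Multiply the coordinates of the three types by
\[
0,\qquad\omega=\frac{(\theta-b)_+}{\theta+a},\qquad1,
\]
respectively. The products are $C$-Lipschitz, and their sum $a\omega+b$ is at least $c\varrho$. Dividing by this sum defines a map $\kappa_\theta:\M\setminus Z\to L$, homotopic to the identity of $\M\setminus Z$, with $|D\kappa_\theta|\le C/\varrho$. Replacing $\omega$ by $0$ defines a retraction $\kappa_0:\M\setminus\K^{m-1}\to L_0$. Off $\K^{m-1}$ the two maps are homotopic, by a homotopy which is stationary on $\{b\ge\theta\}$. With the maps of Lemma \ref{l:target}, put
\[
f_0=\varphi\circ\kappa_\theta,\qquad g_0=\bar g\circ\kappa_0 .
\]

The space $\M\setminus\G_1^{m-1}$ has the homotopy type of an $n$-complex, and $P\to K(\Z_k,n)$ is $(n+1)$-connected. Both $g_0$ and the collapse map of $B_1$ induce the restriction of the dual of $\tau$, so they are homotopic on this space. By Step 1, there is a homotopy $h$ from $g_0$ to $g_B$ on $\M\setminus E$, with values in $P$.

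If $B_1=0$, we take instead $g_0\equiv*$, $f_0\equiv\iota(*)$ and $b\equiv1$, and we replace $Z$ by $\emptyset$, which only strengthens the conclusion. Step 1 again provides $h$.

In both cases, concatenation gives a homotopy $\Psi$ from $f_0$ to $\iota\circ g_B$ on $\M\setminus E$. On $\{b\ge\theta\}$ it is a reparametrization of $\iota\circ h$. For any continuous $\chi:\M\to[0,1]$ which vanishes near $E$ and equals $1$ outside $U_{2K\theta}(F)$, we obtain a continuous map
\[
f^\chi:\M\setminus Z\to\Nc,\qquad f^\chi(x)=\Psi(x,\chi(x))\ \text{ off }E,\qquad f^\chi=f_0\ \text{ near }E .
\]
Fix such a $\chi$ which vanishes on $U_{K\theta}(F)$ and is $C/\theta$-Lipschitz.

\smallskip\noindent\emph{Step 4: the Lipschitz bound.}
We claim that, for a suitable $h$, the map $f^\chi$ is homotopic relative to the complement of $U_{3K\theta}(F)$ to a map $f$ into $\varphi(L)\cup\iota(P)$ with $|Df|\le C/\varrho$.

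Let $n\ge2$, and let $G$ be the union of the cubes of $\G_\theta$ contained in $\{b\ge\theta\}$. For $K$ large, all other cubes lie in $U_{K\theta}(F)$, where $f^\chi=f_0$. On $G$ we have $f^\chi=\iota\circ g$ for a continuous map $g$ into $P$. Let $G_0$ consist of the faces of $G$ which are contained in $U_{K\theta}(F)$ or disjoint from $U_{2K\theta}(F)$. On these faces $g$ equals $g_0$ or $g_B$, so it is $C/\theta$-Lipschitz. Lemma \ref{l:lip} proves the claim.

Let $n=1$, and write $S^1=\R/\Z$. We construct $h(x,\lambda)$ directly, with $|D_xh|\le C/\theta$ and $|\partial_\lambda h|\le C$ outside $U_{K\theta}(F)$. Then $f=f^\chi$ will do.

On the interior of each top simplex of $\K$, the map $g_0$ factors through a finite tree, so it has a bounded real lift. (If $B_1=0$, take the lift $0$.) The jumps of these lifts form an integer chain whose reduction mod $k$ is a cycle in $\tau$, and is thus homologous to $B$. Add a suitable function with values in $\{0,\dots,k-1\}$, constant on the top cells of $\Cc$. We obtain a bounded lift $\psi$ of $g_0$ whose jump chain $\tilde B$ reduces to $B$. The coefficients of $\tilde B$ are bounded, vanish off $\K^m\cup\spt B$, and are locally constant on $(\K^m\cup\bigcup D_i)\setminus F$.

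Construct $\tilde g:\M\setminus E\to S^1$ from the integer chain $\tilde B$ as in Step 2. Use the same tubes, together with normal tubes of width $w$ around $\K^m\setminus F$, shrinking those around the cells of $R$ if necessary. Then $\tilde g$ has a bounded lift $\tilde\psi$ with the same jumps as $\psi$. Hence $\tilde\psi-\psi$ is continuous and bounded on $\M\setminus E$, and its gradient is at most $C/\theta$ outside $U_{K\theta}(F)$. The homotopy $g_0+\lambda(\tilde\psi-\psi)$ joins $g_0$ to $\tilde g$. On each normal segment, $\tilde g$ and $g_B$ are loops from a finite list, and their degrees are congruent mod $k$. Fixed Lipschitz homotopies in $P$ between these loops complete $h$. This proves the claim.

\smallskip\noindent\emph{Step 5: regularity and area.}
Apply Lemma \ref{l:trans} to $f$ with $A=U_{3K\theta}(F)$, and let $\Sigma=\tilde f^{-1}(Y)$. This is a $\Z_k$-submanifold of $\M\setminus Z$ which satisfies (3).

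Outside $U_{4K\theta}(F)$ we have $\tilde f=\iota\circ g_B$. By Step 2 and Proposition \ref{p:tiles}(a), this part of $\Sigma$ has area at most $(1+C\eta)M$.

By (3), a ball $B_{c\varrho(x)}(x)$ contains at most $C\varrho(x)^m$ of the area of $\Sigma$. So \eqref{e:count} bounds the area in $U_{4K\theta}(F)\setminus U_\theta(Z)$ by $C\eta M$. Since $\dim Z\le m-2$, summation over dyadic shells gives
\begin{equation}\label{e:nearZ}
\Hm(\Sigma\cap U_\rho(Z))\le C\rho^2\qquad\text{for }\rho\le\theta .
\end{equation}
If $Z\ne\emptyset$, then $M\ge c$, so $\theta^2\le C\eta M$. This proves (1).

\smallskip\noindent\emph{Step 6: the filling.}
By \eqref{e:nearZ}, the slices of $\cur\Sigma$ by $\dist(\cdot,Z)$ have masses tending to zero along a sequence of levels $\rho\to0$. So $\cur\Sigma$ is a cycle in $\M$.

Let $V$ be the union of the cubes of $\G_\theta$ which meet $U_{5K\theta}(F\cup\bigcup D_i)$. There are at most $CM\theta^{-m}$ of them. The maps $\tilde f$ and $f^\chi$ are constant outside $V$, and are homotopic relative to its complement. So they pull back $u\in H^n(\Nc,\iota(*))$ to the same element of
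\[
H^n(\M\setminus Z,\M\setminus V)\cong H_m(V,Z)\cong H_m(V),
\]
namely the class of $\cur\Sigma$.

By linear interpolation of cutoffs, this element is the same for every $\chi$ allowed in Step 3. Let $O\subset U_\theta(E)$ be a compact regular neighborhood of $E$, and take $\chi=1$ outside $O$. Then $f^\chi=\iota\circ g_B$ outside $O$, so $\cur\Sigma$ and $B$ have the same image in $H_m(V,O)$. Since $H_m(O)=H_m(E)=0$, they are homologous in $V$.

Lemma \ref{l:fill} now gives $\Fill(\cur\Sigma-B)\le C\theta M$. Together with Proposition \ref{p:tiles}(c), this proves (2).
\end{proof}

\section{Sharpness of the scale}\label{s:sharp}

In this section constants may also depend on $\Lambda$. The first proposition shows that the scale in Theorem \ref{t:main} cannot exceed a constant times $r$, even for $\eta=1$.

\begin{pro}
Fix $\M,\K,k,\tau,Z$ and $\Lambda$. There is $c>0$ such that for every small $\theta$ there is a nonzero cycle $T\in\tau$ with the following property. If $\Sigma$ is $\Lambda$-regular at scale $\theta$ and $\Hm(\Sigma)\le2\,\Mass(T)$, then
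\[
\Fill(\cur\Sigma-T)\ge c\,\theta\,\Mass(T).
\]
\end{pro}

\begin{proof}
Fix a simplicial cycle $T_0\in\tau$ and a closed coordinate ball disjoint from $\K^m$. Let $\delta>0$ be small and $J=\lceil(\delta\theta)^{-m}\rceil$. Since $d>m$, for small $\theta$ the ball contains $J$ points $x_j$ at mutual distance at least $10\theta$. Let $T$ be the sum of $T_0$ and of round $m$-spheres of radius $\delta\theta$ centred at these points. Then $\Mass(T)$ is bounded independently of $\delta$ and $\theta$.

If $\Sigma$ meets $B_\theta(x_j)$, then it has area at least $c\theta^m$ in $B_{C\theta}(x_j)$. These larger balls have bounded overlap, so this happens for at most $C\theta^{-m}$ indices. Fix $\delta$ so that this number is at most $J/2$.

Let $\partial S=\cur\Sigma-T$, and consider one of the other spheres. For almost every $\lambda<\delta\theta/2$, the slice of $S$ at distance $\lambda$ from the sphere is homologous to it, up to sign, in a tubular neighborhood. Projecting onto the sphere shows that the slice has mass at least $c(\delta\theta)^m$. Integrating in $\lambda$ and summing over the spheres gives $\Mass(S)\ge cJ(\delta\theta)^{m+1}\ge c\delta\theta$.
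\end{proof}

The second proposition shows that the scale must in general decay like a power of $\eta$, even if (2) is weakened to the requirement that $\cur\Sigma$ be homologous to $T$.

\begin{pro}
For all $m,n\ge1$ and $k\ge4$ there are $\M$ and $T$ with the following property. Every $\Z_k$-submanifold $\Sigma$ of $\M$ which is homologous to $T$ and $\Lambda$-regular at scale $\theta$ satisfies
\[
\Hm(\Sigma)\ge\big(1+c\,\theta^{\max\{m,2\}}\big)\Mass(T).
\]
\end{pro}

\begin{proof}
Give the product of unit tori $\mathbb T^m\times\mathbb T^n$ the metric $w(y)^2dx^2+dy^2$, where $w(0)=1$ and $w(y)\ge1+c|y|^2$. Let $T=2\cur{\mathbb T^m\times\{0\}}$, so that $\Mass(T)=2$.

Since $2\not\equiv0,\pm1$ mod $k$, almost every fibre $\{x\}\times\mathbb T^n$ contains at least two points of $\Sigma$. Let $\alpha$ be the norm of the restriction of $dy$ to the tangent plane of $\Sigma$. The projection of $\Sigma$ to the flat torus $\mathbb T^m$ has Jacobian at most $1-c(|y|^2+\alpha^2)$. By the area formula,
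\[
\Hm(\Sigma)-2\ge c\int_\Sigma\big(|y|^2+\alpha^2\big)\,d\Hm .
\]

Let $\delta=\delta(\Lambda)$ be small. If $\alpha\ge\delta$ at some point, then by regularity $\alpha\ge\delta/2$ on a set of area at least $c\theta^m$, and we are done.

Otherwise the Bockstein is empty. Indeed, at a point of the Bockstein all $k$ conormals would be close to one line, contrary to the lower bound on the angles. So in each chart $\Sigma$ is a single sheet of small slope, and two distinct points of $\Sigma$ in the same fibre are at least $c\theta$ apart. Hence $\int_\Sigma|y|^2\,d\Hm\ge c\theta^2$.
\end{proof}

\end{document}
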